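\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\m}[1]{\boldsymbol{#1}}
\newcommand{\twon}[1]{\left\|#1\right\|_2}
\newcommand{\onen}[1]{\left\|#1\right\|_1}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\inp}[1]{\left\langle#1\right\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{A Short Proof of Robustly Stable Signal Recovery under Structured Matrix Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In compressed sensing with a structured matrix perturbation, each column of the sensing matrix is displaced along a known direction by an unknown amount of size at most $r$. Yang, Zhang and Xie proved that $\ell_1$ minimization then recovers both the signal and the perturbation stably, under a restricted isometry condition. This paper gives a short, self-contained proof of their theorem. The proof applies one elementary inner product inequality twice and needs no decomposition of the error into sparse vectors. It also yields more than the original statement. The admissible restricted isometry constant increases from $(1+\sqrt{2(1+r^2)})^{-1}$ to $(2+r^2)^{-1/2}$, no error constant increases, and the term that obstructed robust stability for compressible signals disappears. At $r=0$ the argument proves the sharp condition $\delta_{2k}<1/\sqrt2$ of Cai and Zhang.
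\end{abstract}

\section{Introduction}
Compressed sensing (CS) seeks a nearly sparse signal $\m{x}^o\in\bR^n$ from a few linear measurements $\m{y}=\m{\Phi}\m{x}^o+\m{e}$ with $\twon{\m{e}}\leq\epsilon$. If $\m{\Phi}$ is known and has the restricted isometry property (RIP), the error of $\ell_1$ minimization is controlled by $\epsilon$ and by the distance from $\m{x}^o$ to the $k$-sparse vectors \cite{crt,candes}.

Several works treat a sensing matrix that is known only approximately. Herman and Strohmer \cite{herman} allow an arbitrary small perturbation and obtain an error bound with an additional term proportional to its size. Yang, Zhang and Xie \cite{yzx} suppose that the direction in which each column moves is known, a setting they call SP-CS. They estimate the perturbation together with the signal and show that, for a sparse signal, the error vanishes with the noise. Their proof adapts that of Cand\`es \cite{candes}. Tan \emph{et al.} \cite{tan} analyze a different estimator, a group LASSO, for the same model.

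This paper gives a simpler proof of the main theorem of \cite{yzx}, namely Theorem 5 there, of which Theorem 4 is the sparse case. The RIP applies only to sparse vectors, while the recovery error is not sparse. The usual proofs therefore write the error as a sum or an average of many sparse vectors. We leave the error whole and pair it with one test vector. A thresholding inequality shows that only $2k$ entries of the test vector matter, and the RIP bounds these entries directly. The same inequality, with the signal error as its own test vector, finishes the proof. The conclusion is stronger than that of \cite{yzx} and holds under a weaker hypothesis.

The following notation is used. The integer $k$ satisfies $1\leq k\leq n$. The vector $\m{x}^k$ retains $k$ entries of $\m{x}^o$ of largest magnitude and is zero elsewhere; ties are always broken arbitrarily. The symbol $\odot$ is the entrywise product, and $\twon{\cdot}$ is the Euclidean or the spectral norm. \emph{A vector $\m{v}\in\bR^{2n}$ is regarded as having $n$ entries $v_j\in\bR^2$}, the $j$th being formed by coordinates $j$ and $n+j$. In both $\bR^n$ and $\bR^{2n}$, the magnitude $\abs{v_j}$ is the Euclidean length of an entry and $\onen{\m{v}}=\sum_{j=1}^n\abs{v_j}$. For $S\subset\{1,\dots,n\}$, the vector $\m{v}_S$ is obtained by setting the entries in the complement $S^c$ to zero.

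Section \ref{sec:prelim} recalls the definitions and the existing methods of proof. Section \ref{sec:main} states and discusses the results, and Section \ref{sec:conclusion} concludes. The proof is in Appendix A. Appendix B compares constants, and Appendix C gives an example that is not needed for the proof.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Definitions}
The restricted isometry constant $\delta_{2k}(\m{\Phi})$ is the least $\delta$ such that $\abs{\twon{\m{\Phi}\m{v}}^2-\twon{\m{v}}^2}\leq\delta\twon{\m{v}}^2$ for all $2k$-sparse $\m{v}\in\bR^n$. Its counterpart for pairs, a case of the block constant of Eldar and Mishali \cite{eldar}, is as follows.

\begin{defi}[\cite{yzx}]\label{def:drip}
The duplicate restricted isometry constant (D-RIC) $\bar\delta_{4k}(\m{\Psi})$ of $\m{\Psi}\in\bR^{m\times2n}$ is the least $\delta$ such that
\[
\abs{\twon{\m{\Psi}\m{v}}^2-\twon{\m{v}}^2}\leq\delta\twon{\m{v}}^2
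\]
for all $\m{v}\in\bR^{2n}$ with at most $2k$ nonzero entries $v_j\in\bR^2$.\footnote{By continuity, the constant is unchanged if the two halves of $\m{v}$ are required to have exactly the same support.}
\end{defi}

Equivalently, every principal submatrix of the symmetric matrix $\m{I}-\m{\Psi}^T\m{\Psi}$ on at most $2k$ pairs has spectral norm at most $\delta$. That is,
\begin{equation}\label{eq:rip}
\twon{\big((\m{I}-\m{\Psi}^T\m{\Psi})\m{v}_W\big)_W}\leq\delta\twon{\m{v}_W}
\quad\text{if }\abs{W}\leq2k.
\end{equation}

\subsection{Existing Proofs in Standard CS}\label{sec:existing}
Two methods dominate the literature. They are recalled for comparison only.

The first sorts the error and cuts it into groups of $k$ entries. Each group is compared with its predecessor, and a restricted orthogonality estimate is summed over the groups. Cand\`es \cite{candes} obtains the condition $\delta_{2k}<\sqrt2-1$ in this way. A shorter textbook version \cite[Ch.~6]{fr}, \cite[Sec.~15.3]{bss} requires $\delta_{2k}<1/3$, which is more restrictive than the hypothesis of \cite{yzx} for small $r$.

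The second is due to Cai and Zhang \cite{cz14} and reaches $\delta_{2k}<1/\sqrt2$, which is optimal \cite{dg}. One shows by induction that each point of the polytope
\begin{equation}\label{eq:polytope}
\{\m{v}:\|\m{v}\|_\infty\leq\mu,\ \onen{\m{v}}\leq k\mu\}
\end{equation}
is a convex combination of $k$-sparse points. These points are inserted into a quadratic identity, a free parameter is tuned, and a quadratic inequality is solved. Chen and Li \cite{chenli} extend this method to block sparsity, Ranjan and Vidyasagar \cite{rv} obtain robust null space properties under the sharp condition, and the decomposition is still used in recent work \cite{ryz}.

\subsection{The Existing Proof in SP-CS}
The proof in \cite[Appendix B]{yzx} uses the first method. It partitions the signal error, transfers the partition to a lifted error in $\bR^{2n}$, and compares the two errors group by group. A further restricted isometry argument then bounds the error in the perturbation. We know of no other proof of the theorem.

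\section{Robustly Stable Recovery in SP-CS}\label{sec:main}

\subsection{Problem Description}
Let $\m{A},\m{B}\in\bR^{m\times n}$ and $r,\epsilon\geq0$ be known. The measurements are
\begin{equation}\label{eq:model}
\m{y}=\big(\m{A}+\m{B}\diag(\m{\beta}^o)\big)\m{x}^o+\m{e},
\end{equation}
where $\m{x}^o\in\bR^n$ is arbitrary, $\m{\beta}^o\in[-r,r]^n$ and $\twon{\m{e}}\leq\epsilon$. Call $(\m{x},\m{\beta})\in\bR^n\times[-r,r]^n$ \emph{feasible} if
\[
\twon{\m{y}-\big(\m{A}+\m{B}\diag(\m{\beta})\big)\m{x}}\leq\epsilon.
\]
Perturbed basis pursuit denoising (P-BPDN) minimizes $\onen{\m{x}}$ over the feasible pairs. The columns of $\m{B}$ are normalized to unit length in \cite{yzx}; we do not need this. Throughout, we write
\begin{align*}
\m{\Psi}&=[\m{A},\m{B}], & \delta&=\bar\delta_{4k}(\m{\Psi}),\\
\rho&=\sqrt{1+r^2}, & s&=k^{-1/2}\onen{\m{x}^o-\m{x}^k}.
\end{align*}

\subsection{Main Results}
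The theorem to be proved is the following.

\begin{thm}[{\cite[Theorems 4 and 5]{yzx}}]\label{thm:yzx}
If $\delta<(\sqrt2\rho+1)^{-1}$, then every optimal solution $(\m{x}^*,\m{\beta}^*)$ of P-BPDN obeys
\begin{align*}
\twon{\m{x}^*-\m{x}^o}&\leq(C_0+C_1\sqrt k)\,s+C_2\epsilon,\\
\twon{(\m{\beta}^*-\m{\beta}^o)\odot\m{x}^k}&\leq(\cC_0+\cC_1\sqrt k)\,s+\cC_2\epsilon,
\end{align*}
where $a=1-(\sqrt2\rho+1)\delta$, $b=\sqrt{1-\delta}$ and
\begin{align*}
C_0&=\frac{2[1+(\sqrt2\rho-1)\delta]}{a}, & \cC_0&=\frac{\rho\twon{\m{\Psi}}C_0}{b},\\
C_1&=\frac{2\sqrt2\,r\delta}{a}, & \cC_1&=\frac{(\rho C_1+2r)\twon{\m{\Psi}}}{b},\\
C_2&=\frac{4\sqrt{1+\delta}}{a}, & \cC_2&=\frac{2+\rho\twon{\m{\Psi}}C_2}{b}.
\end{align*}
\end{thm}

The short argument gives a stronger statement. It is proved in Appendix A, and Appendix B checks that it contains Theorem \ref{thm:yzx}.

\begin{thm}\label{thm:main}
Suppose that $\gamma:=\delta\sqrt{2+r^2}<1$, and put
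\[
\cE=\frac{2\gamma s+2\sqrt{1+\delta}\,\epsilon}{1-\gamma}.
\]
Then every feasible $(\m{x},\m{\beta})$ with $\onen{\m{x}}\leq\onen{\m{x}^o}$ obeys
\begin{align}
\twon{\m{x}-\m{x}^o}&\leq\sqrt2\,\cE+2s,\label{eq:x}\\
\twon{(\m{\beta}-\m{\beta}^o)\odot\m{x}^k}&\leq\rho\,\cE.\label{eq:beta}
\end{align}
\end{thm}

\begin{rem}
Optimality of $(\m{x},\m{\beta})$ is not assumed, so Corollary 1 of \cite{yzx} is covered as well.
\end{rem}

\subsection{Interpretation of the Results}
If the $j$th largest entry of $\m{x}^o$ has magnitude at most $cj^{-q}$ with $q>1$, then $s\leq ck^{1/2-q}/(q-1)$. Hence \eqref{eq:x} is a bound of order $k^{1/2-q}+\epsilon$, which is robust stability in the sense of \cite{yzx}. Because of the term $C_1$, that conclusion is drawn in \cite[Remark 4]{yzx} only when $r=O(k^{-1/2})$. Theorem \ref{thm:main} removes this restriction. It also removes the factor $\twon{\m{\Psi}}$, which can grow with $n/m$, from the bound on the perturbation.

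For a numerical comparison, let $\delta=0.2$. The admissible range grows from $r<\sqrt7$ to $r<\sqrt{23}$. For a $k$-sparse signal and $r=1$, the error bound falls from about $11.0\epsilon$ to about $4.74\epsilon$.

When $r=0$ there is no need for pairs. Appendix A can then be read in $\bR^n$ with $\m{\Psi}=\m{A}$, $\m{f}=\m{h}$ and $\delta=\delta_{2k}(\m{A})$. It proves stable recovery for $\delta_{2k}<1/\sqrt2$, with the same noise constant as \cite[Theorem 2.1]{cz14}.

\subsection{Why Is the Proof Simpler?}
There are three savings.
\begin{itemize}
\item[(1)] Lemma \ref{lem:key}, whose proof is one chain of inequalities, replaces either method of Subsection \ref{sec:existing}. There is no sequence of groups, convex decomposition, induction or tuned parameter. The only inequality to be solved is linear.
\item[(2)] Off the support of $\m{x}^k$, the lifted error is bounded entrywise by $\rho(\abs{x_j}+\abs{x^o_j})$. The hypothesis $\onen{\m{x}}\leq\onen{\m{x}^o}$ controls the sum of exactly these quantities. The group-by-group comparison of \cite{yzx}, which produces $C_1$, is not needed.
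\item[(3)] Each entry of the perturbation error is a linear function of one entry of the lifted error. No second restricted isometry argument is needed.
\end{itemize}

The ingredients have precedents. The lifting to $\bR^{2n}$ is from \cite{yzx}, and \eqref{eq:cone} is a variant of the usual cone inequality \cite{crt,candes}. The form \eqref{eq:rip} of the RIP is standard in the analysis of thresholding algorithms \cite[Ch.~6]{fr}. Estimate \eqref{eq:knapsack} evaluates the support function of the polytope \eqref{eq:polytope}, so it is dual to the decomposition in \cite{cz14}. It is the classical fractional knapsack bound \cite{dantzig}, also familiar from the duality of Ky Fan norms \cite{bhatia}. Cai and Zhang \cite{cz13} prove a closely related restricted orthogonality bound for vectors in \eqref{eq:polytope}, and Cand\`es and Tao \cite{ct} single out the largest off-support correlations when constructing a dual certificate. The bound \eqref{eq:h} is reached by another route in \cite{cz14,chenli}. What we have not seen elsewhere is the use of the knapsack bound, jointly with the largest entries of the error, to obtain the whole recovery estimate without a decomposition.

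\subsection{Can the D-RIC Condition Be Relaxed?}
The threshold of Theorem \ref{thm:main} cannot be raised uniformly in $k$. The example, given in Appendix C, adapts that of \cite[Theorem 2.2]{cz14}.

\begin{prop}\label{prop:sharp}
Let $r\geq0$ and $d_0>(2+r^2)^{-1/2}$. There are $k$ and an instance of \eqref{eq:model} with $\epsilon=0$, a $k$-sparse $\m{x}^o$ and $\delta<d_0$, for which P-BPDN has an optimal solution with $\m{x}^*\neq\m{x}^o$. If $r\leq1$, the columns of $\m{B}$ can be taken to have unit length.
\end{prop}

We make no claim of sharpness for $r>1$ when the columns of $\m{B}$ are required to have unit length.

\section{Conclusion}\label{sec:conclusion}
The recovery theorem of Yang, Zhang and Xie was derived from two applications of one elementary inequality. The derivation weakens the hypothesis to $\bar\delta_{4k}(\m{\Psi})<(2+r^2)^{-1/2}$ and gives robust stability for compressible signals throughout this range. The best threshold for $r>1$ under unit normalization of the columns of $\m{B}$ was not determined.

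\section*{Appendix A\\Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:key}
Let $\m{v},\m{g}$ both lie in $\bR^n$ or both in $\bR^{2n}$, and let $S$ index the $k$ largest entries of $\m{v}$. Suppose that $\twon{\m{v}_S}\leq\tau$ and $\onen{\m{v}_{S^c}}\leq\sqrt k\,\tau$. Then there is $W\supset S$ with $\abs{W}\leq2k$ such that
\[
\inp{\m{g},\m{v}}\leq\sqrt{\twon{\m{v}_S}^2+\tau^2}\;\twon{\m{g}_W}.
\]
\end{lem}

\begin{IEEEproof}
Let $U$ index the $k$ largest entries of $\m{g}$ outside $S$, and let $\lambda=\min_{j\in U}\abs{g_j}$. (If $\abs{S^c}<k$, take $U=S^c$ and $\lambda=0$.) Outside $S$, the numbers $\abs{v_j}$ are at most $\mu:=\tau/\sqrt k$, and their sum is at most $k\mu$. Hence
\begin{align}
\sum_{j\notin S}\abs{g_j}\abs{v_j}
&\leq\lambda\sum_{j\notin S}\abs{v_j}+\sum_{j\in U}(\abs{g_j}-\lambda)\abs{v_j}\notag\\
&\leq\lambda k\mu+\sum_{j\in U}(\abs{g_j}-\lambda)\mu\notag\\
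&=\mu\onen{\m{g}_U}\leq\tau\twon{\m{g}_U}.\label{eq:knapsack}
\end{align}
Thus $\inp{\m{g},\m{v}}\leq\twon{\m{v}_S}\twon{\m{g}_S}+\tau\twon{\m{g}_U}$, and the Cauchy--Schwarz inequality gives the claim with $W=S\cup U$.
\end{IEEEproof}

We now prove the theorem. Define the error and the lifted error by
\[
\m{h}=\m{x}-\m{x}^o,\qquad
\m{f}=\begin{bmatrix}\m{x}\\ \m{\beta}\odot\m{x}\end{bmatrix}
-\begin{bmatrix}\m{x}^o\\ \m{\beta}^o\odot\m{x}^o\end{bmatrix}.
\]
Both $(\m{x},\m{\beta})$ and $(\m{x}^o,\m{\beta}^o)$ are feasible, so $\twon{\m{\Psi}\m{f}}\leq2\epsilon$. Let $S$ index the $k$ largest entries of $\m{f}$, and put
\[
\alpha=\twon{\m{f}_S},\qquad t=\alpha+2s.
\]
Since $\abs{h_j}\leq\abs{f_j}$, any $k$ entries of $\m{f}$ or of $\m{h}$ have Euclidean norm at most $\alpha$.

\emph{Step 1: the lemma applies.} Let $T$ be the set of $k$ indices retained in $\m{x}^k$. From $\onen{\m{x}}\leq\onen{\m{x}^o}$ we get
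\begin{align}
\onen{\m{x}_{T^c}}+\onen{\m{x}^o_{T^c}}
&\leq\onen{\m{x}^o_T}-\onen{\m{x}_T}+2\onen{\m{x}^o_{T^c}}\notag\\
&\leq\onen{\m{h}_T}+2\sqrt k\,s\leq\sqrt k\,t.\label{eq:cone}
\end{align}
Now $\abs{h_j}\leq\abs{x_j}+\abs{x_j^o}$ and $\abs{f_j}\leq\rho(\abs{x_j}+\abs{x_j^o})$, so
\[
\onen{\m{h}_{T^c}}\leq\sqrt k\,t,\qquad\onen{\m{f}_{T^c}}\leq\sqrt k\,\rho t.
\]
These bounds persist if each vector has its own $k$ largest entries removed instead of those in $T$. So Lemma \ref{lem:key} applies to $\m{h}$ with $\tau=t$ and to $\m{f}$ with $\tau=\rho t$.

\emph{Step 2: $\alpha\leq\cE$.} Apply the lemma to $\m{v}=\m{f}$ and $\m{g}=(\m{I}-\m{\Psi}^T\m{\Psi})\m{f}_S$. As $W\supset S$, \eqref{eq:rip} gives $\twon{\m{g}_W}\leq\delta\alpha$. Therefore
\begin{align*}
\alpha^2=\inp{\m{f}_S,\m{f}}
&=\inp{\m{\Psi}\m{f}_S,\m{\Psi}\m{f}}+\inp{\m{g},\m{f}}\\
&\leq2\sqrt{1+\delta}\,\epsilon\alpha+\delta\alpha\sqrt{\alpha^2+\rho^2t^2}\\
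&\leq\alpha\big(2\sqrt{1+\delta}\,\epsilon+\gamma t\big),
\end{align*}
where the last line uses $\alpha\leq t$ and $\gamma=\delta\sqrt{1+\rho^2}$. Since $t=\alpha+2s$ and $\gamma<1$, it follows that $\alpha\leq\cE$.

\emph{Step 3: the two errors.} With $\m{v}=\m{g}=\m{h}$, the lemma gives $\twon{\m{h}}^2\leq\sqrt{\alpha^2+t^2}\,\twon{\m{h}}$. Thus
\begin{equation}\label{eq:h}
\twon{\m{h}}\leq\sqrt{\alpha^2+(\alpha+2s)^2}\leq\sqrt2\,\alpha+2s,
\end{equation}
which proves \eqref{eq:x}. Finally,
\[
(\beta_j-\beta_j^o)x_j^o=\inp{(-\beta_j,1),f_j}
\]
has magnitude at most $\rho\abs{f_j}$. Summing squares over $j\in T$ bounds the left side of \eqref{eq:beta} by $\rho\twon{\m{f}_T}\leq\rho\alpha\leq\rho\,\cE$. \hfill$\blacksquare$

\section*{Appendix B\\Proof of Theorem \ref{thm:yzx}}
The true pair is feasible, so $\onen{\m{x}^*}\leq\onen{\m{x}^o}$. Since $\rho\geq1$, we have $\gamma\leq\sqrt2\rho\delta$ and hence $1-\gamma\geq a>0$. Thus Theorem \ref{thm:main} applies, and
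\[
2\cE+2s\leq\Big(2+\frac{4\sqrt2\rho\delta}{a}\Big)s+\frac{4\sqrt{1+\delta}}{a}\epsilon=C_0s+C_2\epsilon.
\]
Definition \ref{def:drip} gives $\twon{\m{\Psi}}\geq b$, so $\rho C_0\leq\cC_0$ and $\rho C_2\leq\cC_2$. Both bounds of Theorem \ref{thm:yzx} now follow from \eqref{eq:x} and \eqref{eq:beta}, even with $C_1$ and $\cC_1$ replaced by zero. \hfill$\blacksquare$

\section*{Appendix C\\Proof of Proposition \ref{prop:sharp}}
Let $\kappa=\sqrt{1+\rho^2}$, $L=\lceil(1+\kappa)k\rceil$, $n=k+L$ and $\theta=k/L$, so that $\rho\theta<1$. Let $\m{x}^o$ equal $1$ on the first $k$ indices and $0$ elsewhere, with $\m{\beta}^o=\m{0}$. Let $\m{x}$ equal $\theta$ on the last $L$ indices and $0$ elsewhere, with all $\beta_j=r$. The lifted error $\m{f}$ of Appendix A then has $k$ entries $(-1,0)$ and $L$ entries $\theta(1,r)$. Any $2k$ entries carry at most the fraction
\[
\omega=\frac{1+\rho^2\theta^2}{1+\rho^2\theta}<1
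\]
of $\twon{\m{f}}^2$. Put $d=\omega/(2-\omega)$ and
\[
\m{\Psi}=\sqrt{1+d}\,\big(\m{I}-\m{f}\m{f}^T/\twon{\m{f}}^2\big).
\]
If $\m{v}$ is a unit vector with at most $2k$ nonzero entries, the Cauchy--Schwarz inequality places $\twon{\m{\Psi}\m{v}}^2$ between $(1+d)(1-\omega)=1-d$ and $1+d$. Hence $\delta\leq d$. As $k\to\infty$, we have $\theta\to1/(1+\kappa)$, $\omega\to2/(1+\kappa)$ and $d\to1/\kappa<d_0$. Fix $k$ with $d<d_0$.

Since $\m{\Psi}\m{f}=\m{0}$, the pair $(\m{x},\m{\beta})$ is feasible with $\epsilon=0$, and $\onen{\m{x}}=\onen{\m{x}^o}$. P-BPDN attains its minimum by compactness. If the minimum equals $\onen{\m{x}^o}$, then $(\m{x},\m{\beta})$ is optimal. Otherwise every optimal solution has $\m{x}^*\neq\m{x}^o$. This proves the first claim.

Now let $r\leq1$. Choose an orthonormal basis $\m{u}^j,\m{w}^j$ of the $j$th coordinate pair with $\m{u}^j$ parallel to $\m{f}_{\{j\}}$. The span of the $\m{u}^j$ contains $\m{f}$ and is invariant under $\m{\Psi}$. Keep $\m{\Psi}$ on this span, and redefine $\m{\Psi}\m{w}^j=\sqrt{\lambda_j}\,\m{w}^j$, where
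\[
\lambda_j=\begin{cases}1,&j\leq k,\\ 1+r^2\big(1-\twon{\m{\Psi}\m{u}^j}^2\big),&j>k.\end{cases}
\]
Then $\abs{\lambda_j-1}\leq d$. The spans of the $\m{u}^j$ and of the $\m{w}^j$ are orthogonal and invariant, and projecting onto them does not enlarge the support of a vector. So $\delta\leq d$ and $\m{\Psi}\m{f}=\m{0}$ still hold. The $j$th column of $\m{B}$ has squared length $\lambda_j=1$ for $j\leq k$, and $\big(r^2\twon{\m{\Psi}\m{u}^j}^2+\lambda_j\big)/\rho^2=1$ for $j>k$. \hfill$\blacksquare$

\end{document}
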